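\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Tree}{\textup{\textsc{Tree}}}
\newcommand{\Guess}{\textup{\textsc{Guess}}}
\newcommand{\Reduce}{\textup{\textsc{Reduce}}}

\title{The Minimax Regret of Nonparametric Contextual Bilateral Trade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online bilateral trade when the valuations of the seller and the buyer are unknown $L$-Lipschitz functions of a $d$-dimensional context. The learner posts a single price and sees only whether the trade took place. Coccia, Bernasconi and Celli gave regret bounds of $O(LT^{(d-1)/d}\log T)$ for known $L$ and $O(L^2T^{(d-1)/d}\log^2T)$ for unknown $L$. We determine the minimax regret up to absolute constants for every $d$, $L$ and $T$, and attain it without knowing $L$. For $d\ge2$ it is $\min\{T,1+LT^{(d-1)/d}\}$, and richer feedback does not help. For $d=1$ and fixed $L>0$ it is of order $\sqrt{\log T}$. In this case feedback matters: the rate drops to $\log\log T$ if the two agents' answers are observed separately, and to a constant under full feedback.
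\end{abstract}

\section{Introduction}

In bilateral trade, an intermediary tries to arrange a sale between a seller and a buyer whose valuations are private \cite{MS83}. In the online version \cite{CCCFL24}, round $t$ brings a seller with valuation $s_t$ and a buyer with valuation $b_t$. The learner offers the same price $p_t$ to both, a constraint known as \emph{strong budget balance}, and collects the \emph{gain from trade}
\[
\I(s_t\le p_t\le b_t)\,(b_t-s_t).
\]

Coccia, Bernasconi and Celli \cite{CBC26} introduced the nonparametric contextual model, where $s_t$ and $b_t$ are unknown $L$-Lipschitz functions of an observed context $x_t\in[0,1]^d$. With one bit of feedback per round and $T>2^d$, their main theorem bounds the regret by $O(LT^{(d-1)/d}\log T)$ when $L$ is known. For unknown $L$ their bound is $O(L^2T^{(d-1)/d}\log^2T)$. They also prove a lower bound of $\Omega(LT^{(d-1)/d})$ for $T>(4L)^d$. To our knowledge these are the best bounds available. They do not settle the price of not knowing $L$, and for $d=1$ they do not even settle whether the regret grows with $T$.

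We close all of these gaps, in each of the three standard feedback models. Define
\begin{equation}\label{eq:rate}
\Lambda(L)=\log_2\Big(2+\frac{T}{\max\{1,L\}}\Big),\qquad
\Phi(L)=\begin{cases}
1+L\,T^{(d-1)/d} & d\ge2,\text{ any feedback},\\
1+L\sqrt{\Lambda(L)} & d=1,\text{ one-bit feedback},\\
1+L\log_2(1+\Lambda(L)) & d=1,\text{ two-bit feedback},\\
1+L & d=1,\text{ full feedback}.
\end{cases}
\end{equation}

\begin{theorem}\label{th:main}
There are absolute constants $c,C>0$ such that the following hold for all $d,T\ge1$ and in each feedback model.
\begin{enumerate}
\item[(i)] There is an algorithm that is not given $L$ and has regret at most $C\min\{T,\Phi(L)\}$ for every $L\ge0$.
\item[(ii)] For every $L\ge0$, every algorithm has worst-case regret at least $c\min\{T,\Phi(L)\}$, even if it is given $L$.
\end{enumerate}
\end{theorem}

Thus adapting to $L$ costs only a constant factor. For $d\ge3$ and known $L$, the logarithm in \cite{CBC26} could already be removed by summing their estimates more carefully. The substance of Theorem~\ref{th:main} lies in the cases $d\le2$ and in the adaptivity.\footnote{The analysis of the guessing phase in \cite{CBC26} treats $2^{(d-2)\ell}$ as nondecreasing in $\ell$, so it covers only $d\ge2$. For $d=1$ their per-node estimates add up to order $L\sqrt T$ at the best grid step. We do not rely on any of their bounds.} We also show that randomization is necessary: with one-bit feedback, $L=1$ and fixed $d$, deterministic algorithms have regret $\Omega(T^{d/(d+1)})$.

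\subsection{Technical Challenges and Techniques}

A rejected price says very little. It may be too high or too low, or there may have been no gain to collect, so the learner never sees its loss. From \cite{CBC26} we keep two ideas: a dyadic tree over the contexts, and a pair of probing prices whose rejection certifies that little gain is at stake in a node.

Our accounting rests on a simple identity. If the price $p$ has a positive density $q$, then $\I(p\text{ is accepted})/q(p)$ is an unbiased estimate of the available gain. A random search that stops at the first acceptance therefore loses, in expectation, at most $1/q$ at the accepted price, however long it lasts. No price grid is needed, and uniform densities give the optimal rate for $d\ge2$.

For $d=1$, uniform densities cost order $L$ per level of the tree, hence $L\log T$ in total. To do better, we fit a regression curve to the accepted prices and draw the next price from a narrow Cauchy distribution around it. For this distribution $1/q$ is quadratic in the prediction error, which is what least squares controls. The difficulty is that an accepted price locates the valuations only up to the unobserved gain. We show that this noise is square-summable over the \emph{whole} tree, with no factor for its depth.

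When $L$ is unknown, a doubling trick needs a signal that the current guess is too small, and rejections give no reliable one. We obtain the signal by \emph{auditing}. In half of the rounds in which a loss is possible we post a uniform price, and the number of accepted audits estimates the gain that was at stake.

The lower bounds for $d=1$ hide a short interval of acceptable prices around a random function whose slope evolves as a martingale across scales.

\subsection{Further Related Works}

\paragraph{Contextual bilateral trade} Gaucher et al.\ \cite{GBCCP25} introduced the model with linear valuations. In its noiseless version, Cosson et al.\ obtained horizon-free bounds \cite{CFG26a} and then the optimal $O(\sqrt d)$ regret with one-bit feedback \cite{CFG26b}. The observation that posting uniform prices until the first trade loses at most $1$ in expectation appears in \cite{CFG26a}; Lemma~\ref{lem:iw} extends it to general densities. The potential in \cite{CFG26b} balances a scale against a squared error divided by that scale, much as our Cauchy prices do.

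\paragraph{Learning Lipschitz functions online} When function values are revealed, Long \cite{Long00}, building on Kimber and Long \cite{KL95}, showed that the optimal total absolute error on $[0,1]$ is $\Theta(\sqrt{\log T})$. Our use of the energy $\int(\phi')^2$, and of slope perturbations of size $1/\sqrt{\log T}$ in the lower bound, follows this line of work. That rate does not transfer directly to bilateral trade, where full feedback gives constant regret. Mao, Paes Leme and Schneider \cite{MPS18} study absolute error with threshold feedback. They obtain $\Theta(T^{(d-1)/d})$ for $d\ge2$, and a rate between $\sqrt{\log T}$ and $\log T$ for $d=1$. Our two-bit algorithm uses their bisection on a tree. Lemma~\ref{lem:ridge} rests on a weighted form of the ridge regression identity of Zhdanov and Kalnishkan \cite{ZK13}; we prove the inequality that we need.

\section{Preliminaries}

Two unknown functions $f_s,f_b:[0,1]^d\to[0,1]$ are fixed in advance. Both are $L$-Lipschitz for the norm $\|\cdot\|_\infty$. In round $t\le T$ the learner sees $x_t$ and posts $p_t\in[0,1]$. The price is \emph{accepted} if $s_t\le p_t\le b_t$, where $s_t=f_s(x_t)$ and $b_t=f_b(x_t)$. As in \cite{CBC26}, the learner knows $T$.

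\paragraph{Objective} Let $g=[f_b-f_s]^+$ and $g_t=g(x_t)$. The function $g$ is $2L$-Lipschitz with values in $[0,1]$. The regret $R_T$ is the supremum over instances of
\[
\E\sum_{t}g_t\,\I(p_t\text{ is rejected}),
\]
so $R_T\le T$ always. Our lower bounds use context sequences fixed in advance. In our upper bounds the adversary may stop early, and may choose each context using the past and its own randomness. It does not see the learner's draws for the current or later rounds.

\paragraph{Feedback} After posting, the learner observes $\I(s_t\le p_t\le b_t)$ under \emph{one-bit} feedback, both $\I(s_t\le p_t)$ and $\I(p_t\le b_t)$ under \emph{two-bit} feedback, and $(s_t,b_t)$ under \emph{full} feedback.

\paragraph{Conventions} Our algorithms sometimes select a price outside $[0,1]$. Such a price would be rejected, and both agents' answers to it are known in advance. The algorithm then posts $0$ and continues as if it had received those answers, which can only lower the regret. We also use McShane's extension \cite{McS34}: if $f:X\to[0,1]$ is $L$-Lipschitz on a finite set $X$, then $x\mapsto\min\{1,\min_{y\in X}(f(y)+L\|x-y\|_\infty)\}$ is an $L$-Lipschitz extension of $f$ with values in $[0,1]$.

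\section{Regret Guarantees for Known Lipschitz Constant}\label{sec:known}

In this section the learner is given a number $\lambda>0$, and \emph{all statements assume $L\le\lambda$}. The algorithm itself is well defined for any $\lambda>0$. We write $\Lambda=\Lambda(\lambda)\ge1$. Proofs are in Appendix~\ref{app:known}.

\subsection{Hierarchical Tree Structure}

The nodes at level $\ell$ are the $2^{d\ell}$ dyadic cubes of side $2^{-\ell}$, with boundaries assigned so that the levels are nested partitions of $[0,1]^d$. The children of a node are the $2^d$ cubes of the next level that it contains. For a node $I$ of side $h_I$ we set
\[
w_I=\lambda h_I,\qquad M_I=\sup_{x\in I}g(x).
\]
Each valuation function varies by at most $w_I$ on $I$.

The \emph{roots} are the nodes at level $\ell_0$, where $\ell_0=0$ if $d\ge2$ and $\ell_0=\lceil\log_2\max\{1,\lambda\}\rceil$ if $d=1$. Their number $n_0$ is $1$ in the first case and at most $1+2\lambda$ in the second. The depth is not limited.

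\subsection{Algorithm}

Each node first searches for an accepted price (\Guess) and then probes once on each side of it (\Reduce). It ends up either \emph{safe} or \emph{split}, as described in Algorithm~\ref{alg:tree}.

\begin{algorithm}[ht]
\caption{$\Tree(\lambda)$}\label{alg:tree}
Every node starts in state \emph{guess}. In round $t$, descend from the root containing $x_t$ to the first node $I\ni x_t$ that is not split. This node \emph{serves} the round according to its state.
\begin{itemize}
\item \emph{Guess.} Post $p_t$ drawn from the density $q_t$ of Section~\ref{sec:guess}. If it is accepted, \emph{mark} $I$ with $(y_I,a_I)=(x_t,p_t)$ and move to \emph{up}.
\item \emph{Up.} Post $a_I+2w_I$. If it is accepted, become safe with price $a_I+w_I$. Otherwise move to \emph{down}.
\item \emph{Down.} Post $a_I-2w_I$. If it is accepted, become safe with price $a_I-w_I$. Otherwise become split.
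\item \emph{Safe.} Post the stored price.
\end{itemize}
\end{algorithm}

\paragraph{Regret decomposition} A round is \emph{risky} if the node serving it is not safe. The learner knows this before it draws the price. We will bound the entire gain at stake in these rounds,
\[
G=\sum_{t\text{ risky}}g_t ,
\]
whether or not it is collected. Section~\ref{sec:unknown} needs this stronger guarantee. Let $\V$ be the set of non-root nodes that serve at least one round, and let $\A\subseteq\V$ consist of those that get marked. Clearly $|\V|\le T$.

\begin{lemma}\label{lem:size}
The sum $\sum_{I\in\V}h_I$ is at most $3T^{(d-1)/d}$ if $d\ge2$, and at most $3\Lambda$ if $d=1$.
\end{lemma}

\subsection{\Reduce\ routine}

The two probes adapt the routine of the same name in \cite{CBC26}. An accepted probe solves the node for good, while two rejections confine the valuations to a narrow window.

\begin{lemma}\label{lem:reduce}
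The price of a safe node is accepted at every context in that node. If $J$ is split, then on $J$
\[
a_J-3w_J\le f_s\le a_J+w_J\qquad\text{and}\qquad f_b\le a_J+3w_J .
\]
In particular $M_J\le6w_J$, and $M_I\le12w_I$ for every $I\in\V$.
\end{lemma}

For $d=1$, the bound $M_I\le12w_I$ cannot be close to tight at many levels. A context $x$ has a single value $g(x)$, and this value is comparable to $w_I$ for only a few of the nodes $I\ni x$. The next lemma, a Carleson-type packing estimate, makes this precise.

\begin{lemma}\label{lem:pack}
Let $d=1$, and let $\mathcal C$ be a finite set of nodes, each with $M_I\le12w_I$. Then, for every $\theta\in(0,1]$,
\[
\sum_{I\in\mathcal C}\frac{M_I^2}{h_I}\le576\lambda^2
\qquad\text{and}\qquad
\sum_{I\in\mathcal C:\ M_I>\theta w_I}M_I\le12\lambda\log_2\frac{48}{\theta}.
\]
\end{lemma}

\subsection{\Guess\ routine}\label{sec:guess}

At a root, $q_t$ is uniform on $[0,1]$. At a node $I$ with parent $J$, the choice depends on the dimension.

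If $d\ge2$, then $q_t$ is uniform on $[a_J-3w_J,a_J+3w_J]$, an interval of length $12w_I$.

If $d=1$, let $I_0,I_1,\dots,I_n$ be the nodes marked so far in the tree containing $I$, in order of marking, so that $I_0$ is its root. Let $\phi_n$ minimize
\begin{equation}\label{eq:Q}
Q_n(\phi)=\int_{I_0}\phi'(x)^2\,dx+\sum_{i=0}^n\frac{(\phi(y_{I_i})-a_{I_i})^2}{h_{I_i}}
\end{equation}
over the space $H^1(I_0)$ of absolutely continuous functions with square-integrable derivative. The minimizer is unique and piecewise linear, and is found by solving a tridiagonal linear system. We take the Cauchy density
\begin{equation}\label{eq:cauchy}
q_t(p)=\frac1\pi\cdot\frac{\sigma_I}{\sigma_I^2+(p-\phi_n(x_t))^2},\qquad \sigma_I=\frac{\lambda h_I}{\sqrt\Lambda}.
\end{equation}

For $I\in\A$, let $q_I$ be the density used in the round in which $I$ was marked. The cost of the search at $I$ is governed by its one successful round.

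\begin{lemma}\label{lem:iw}
In every dimension,
\[
\E[G]\le3n_0+\E\Big[2\sum_{I\in\V}M_I+\sum_{I\in\A}\frac1{q_I(a_I)}\Big].
\]
\end{lemma}

For $d=1$, let $e_I$ be the difference between $a_I$ and the center of $q_I$. Then $1/q_I(a_I)=\pi(\sigma_I+e_I^2/\sigma_I)$. A typical error $|e_I|$ turns out to be of order $\sigma_I$, well below the worst case $w_I$.

\begin{lemma}\label{lem:ridge}
If $d=1$, then on every run $\sum_{I\in\A}e_I^2/h_I\le725\lambda^2$.
\end{lemma}

\subsection{Richer feedback in dimension one}\label{sec:rich}

With two-bit feedback and $d=1$, we replace the random search below the roots by bisection. Roots behave as in Algorithm~\ref{alg:tree}. Every split node $J$ passes to its children an interval of length $4w_J$; for a root this interval is $[a_J-3w_J,a_J+w_J]$. A non-root node $I$ starts from its parent's interval $[\alpha,\beta]$ and uses at most three risky rounds.
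\begin{itemize}
\item In each of the first two, it posts $p=(\alpha+\beta)/2$. It sets $\beta\gets p+w_I$ if the seller agrees, and $\alpha\gets p-w_I$ otherwise.
\item In the third, it posts $\beta+w_I$. If this is accepted, $I$ becomes safe with price $\beta$. Otherwise $I$ becomes split and passes on $[\beta-4w_I,\beta]$.
\end{itemize}

\begin{lemma}\label{lem:two}
In this variant, the price of a safe node is accepted at every context in that node, and $M_I\le12w_I$ for every $I\in\V$.
\end{lemma}

With full feedback neither a tree nor a bound on $L$ is needed. Among the rounds $\tau<t$ with $g_\tau>0$, choose one that minimizes $|x_t-x_\tau|/g_\tau$, and post $(s_\tau+b_\tau)/2$. If there is no such round, post $0$.

\begin{proposition}\label{prop:full}
For $d=1$ and every $L\ge 0$, this rule has regret at most $1+4L$.
\end{proposition}

\subsection{Regret analysis}

In the remaining three cases of \eqref{eq:rate}, $\Tree(\lambda)$ denotes the corresponding variant. For $d\ge2$ it uses only one bit, whatever the feedback model.

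\begin{theorem}\label{th:known}
Let $C_0=2400$. If $L\le\lambda$, then no safe price of $\Tree(\lambda)$ is ever rejected and $\E[G]\le C_0\Phi(\lambda)$. In particular $R_T\le C_0\Phi(\lambda)$.
\end{theorem}

\section{Unknown Lipschitz Constant: an Auditing Approach}\label{sec:unknown}

If $\lambda$ is too small, $\Tree(\lambda)$ can lose in two ways. A safe price may be rejected, which the learner sees. Or the risky rounds may carry too much gain, which it does not see. Audits detect the second failure, because a uniform price in $[0,1]$ is accepted with probability exactly $g_t$.

The function $\Phi$ is continuous, with $\Phi(0)=1$ and $\Phi(\lambda)\ge1+\lambda$. Hence, for each $k\ge1$, the number
\[
\lambda_k=\max\{\lambda\ge0:\Phi(\lambda)\le2^k\}
\]
is well defined and positive.

\begin{algorithm}[ht]
\caption{Auditing}\label{alg:audit}
In epoch $k=1,2,\dots$, start a fresh copy of $\Tree(\lambda_k)$. In each round, find the node of the copy that would serve $x_t$.
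\begin{itemize}
\item If the node is safe, post its price. End the epoch if the price is rejected.
\item Otherwise toss a fair coin. On heads, let the copy play the round. On tails, \emph{audit}: post a uniform price in $[0,1]$ and hide the round from the copy.
\end{itemize}
Also end the epoch as soon as $4C_02^k$ of its audits have been accepted.
\end{algorithm}

\begin{theorem}\label{th:unknown}
In each of the first three cases of \eqref{eq:rate}, Algorithm~\ref{alg:audit} has $R_T\le54\,C_0\,\Phi(L)$ for every $L\ge0$.
\end{theorem}

The stopping rule makes epoch $k$ cost $O(2^k)$ whether or not $\lambda_k\ge L$. Once $\lambda_k\ge L$, an epoch ends with probability at most $1/4$, so the later costs form a convergent series. The proof is in Appendix~\ref{app:unknown}. Together with Proposition~\ref{prop:full} and $R_T\le T$, this proves Theorem~\ref{th:main}(i).

\section{Lower Bounds}\label{sec:lower}

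For randomized algorithms we bound the expected regret on a random instance. We may therefore fix the learner's random bits. We begin with the packing argument of \cite{CBC26}, adjusted to cover all $L$ and $T$.

\begin{proposition}\label{prop:packing}
For every $d\ge1$, even with full feedback, $R_T\ge\frac1{24}\min\{T,1+LT^{(d-1)/d}\}$.
\end{proposition}

\begin{proof}
Let $k=\lceil T^{1/d}\rceil\le2T^{1/d}$ and $\gamma=\min\{1,L/k\}$. Present $T$ distinct points of the grid $\{0,\frac1k,\dots,\frac{k-1}k\}^d$. At each point, an independent fair coin sets $(s_t,b_t)$ to $(0,\gamma/3)$ or $(2\gamma/3,\gamma)$. These values are $L$-Lipschitz on the grid, so they extend to the cube. Each round loses at least $\gamma/6$ in expectation, which gives $R_T\ge\frac1{12}\min\{T,LT^{(d-1)/d}\}$. Constant valuations, chosen by a single coin with $\gamma=1$, give $R_T\ge1/6$. Average the two bounds.
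\end{proof}

This proves Theorem~\ref{th:main}(ii) for $d\ge2$, and for $d=1$ with full feedback. The other two cases need many scales. Let $K=\lceil\max\{1,L\}\rceil$ and $\Lambda=\Lambda(L)$.

\begin{theorem}\label{th:lower}
Let $d=1$, $L>0$ and $T\ge4K$. Then $R_T\ge L\sqrt\Lambda/60$ with one-bit feedback, and $R_T\ge L\log_2(1+\Lambda)/324$ with two-bit feedback.
\end{theorem}

\begin{proof}
Let $n=\lfloor\log_4(T/K)\rfloor\ge1$. Then $K4^n\le T$. Since $K\le2\max\{1,L\}$, we also have $\Lambda\le\log_2(2+8\cdot4^n)\le6n$. Set
\[
\delta=\frac{L}{4\sqrt n},\qquad h_j=\frac{2^{-j}}K .
\]
In this proof, the level-$j$ intervals are the $1/h_j$ consecutive intervals of length $h_j$ that tile $[0,1]$.

\emph{The random midpoint.} Start from $m_0\equiv1/2$. For $j=0,\dots,n-1$, the function $m_j$ is affine on each level-$j$ interval. Call such an interval, and its center, \emph{live} if the slope of $m_j$ there is at most $L/4$ in absolute value. Each level-$j$ interval has an independent variable $\xi$, uniform on $[-1,1]$. To obtain $m_{j+1}$, add on each live interval the tent that vanishes at its endpoints and has slopes $\delta\xi$ and $-\delta\xi$ on its two halves. Let $m=m_n$.

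All slopes are at most $L/4+\delta\le L/2$ in absolute value. As $m=1/2$ at the multiples of $1/K$, it follows that $|m-1/2|\le L/(4K)\le1/4$.

A tent raises the mean squared slope on its interval by exactly $\delta^2\xi^2$. Hence $\E\int_0^1(m_j')^2\le n\delta^2/3=L^2/48$. By Markov's inequality, the expected fraction of live intervals is at least $2/3$ at each level.

\emph{The instance.} Put $f_s=m-g/2$ and $f_b=m+g/2$, where $g:[0,1]\to[0,1/2]$ is a deterministic $L$-Lipschitz function chosen below. Both valuation functions are $L$-Lipschitz with values in $[0,1]$. We present the centers of the intervals of levels $0,\dots,n-1$, level by level. Each level-$j$ center is repeated for a block of $r_j$ consecutive rounds. Any remaining rounds are filled arbitrarily.

Fix a level-$j$ center $z$, and condition on the variables $\xi$ of all intervals presented before it. Tents of deeper levels vanish at the centers presented so far, including $z$. So the conditioning determines the history before the block of $z$, and also whether $z$ is live. If $z$ is live, then $m(z)$ is conditionally uniform on an interval of length $\delta h_j$. Consequently,
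\begin{equation}\label{eq:hit}
\text{at a live $z$, any fixed price is accepted with conditional probability at most }\frac{g(z)}{\delta h_j}.
\end{equation}

\emph{One-bit feedback.} Take $g\equiv\delta h_n\le1/8$ and $r_j=2^{n-j-1}$. This uses $Kn2^{n-1}\le T$ rounds. Until its first acceptance in the block of $z$, the learner follows a list of $r_j$ prices determined by the earlier history. If $z$ is live, \eqref{eq:hit} shows that all of them are rejected with probability at least $1-r_j2^{j-n}=1/2$. The expected loss in the block is then at least $r_j\delta h_n/2=\delta h_j/4$. Summing over live centers,
\[
R_T\ge n\cdot\frac23\cdot\frac\delta4=\frac{L\sqrt n}{24}\ge\frac{L\sqrt\Lambda}{60}.
\]

\emph{Two-bit feedback.} Let $\theta=1/(12n)$ and
\[
g(x)=\max_{0\le j<n}\ \max_{z\text{ a level-$j$ center}}L\,[\theta h_j-|x-z|]^+\le\frac1{12}.
\]
Call a level-$j$ center \emph{clear} if, for every $i<j$, it lies at distance at least $\theta h_i$ from all level-$i$ centers. A clear level-$j$ center $z$ has $g(z)=L\theta h_j$.

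For $i<j$, the distance between a level-$i$ center and a level-$j$ center is an odd multiple of $h_j/2$. So each level-$i$ center is closer than $\theta h_i$ to at most $4\theta h_i/h_j$ level-$j$ centers. The fraction of level-$j$ centers that are not clear is thus at most $4\theta n=1/3$. The expected fraction that are both live and clear is at least $1/3$.

Take $r_j=r=\lfloor\log_2(1+\sqrt n)\rfloor$, so that $1\le r\le n$. This uses at most $Kn2^n\le T$ rounds. Since $g(z)>0$, a rejected price is refused by exactly one agent. Until its first acceptance in the block of $z$, the learner therefore follows a binary decision tree with at most $2^r-1\le\sqrt n$ prices. If $z$ is live and clear, \eqref{eq:hit} shows that each of them is accepted with probability at most $L\theta/\delta=1/(3\sqrt n)$. Hence the whole block is rejected with probability at least $2/3$, and
\[
R_T\ge n\cdot\frac13\cdot\frac23\cdot rL\theta=\frac{rL}{54}.
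\]
Finally, $1+\Lambda\le1+6n\le(1+\sqrt n)^3$, so $\log_2(1+\Lambda)\le3(r+1)\le6r$.
\end{proof}

We can now finish the proof of Theorem~\ref{th:main}(ii) for $d=1$. If $L=0$ or $T<4K$, then $\Phi(L)\le3(1+L)$, because $T<4K$ implies $\Lambda<4$. Proposition~\ref{prop:packing} then suffices. Otherwise Theorem~\ref{th:lower} and the bound $R_T\ge1/24$ give $R_T\ge\Phi(L)/348$.

Our last result shows that the one-bit rates cannot be attained deterministically.

\begin{proposition}
Let $L=1$ and $k=\lfloor T^{1/(d+1)}\rfloor$. With one-bit feedback, every deterministic algorithm has $R_T\ge k^d/8$.
\end{proposition}

\begin{proof}
Present each point of $\{0,\frac1k,\dots,\frac{k-1}k\}^d$ exactly $k$ times, and consider the run in which every price is rejected. At each point, at least $k$ of the $2k$ disjoint intervals $[\frac{2i-1}{4k},\frac{2i}{4k}]$, $1\le i\le2k$, contain no posted price. So one of these intervals, say $[s,b]$, is missed at no fewer than half of the points. Set $f_s\equiv s$. Set $f_b=b$ at those points and $f_b=s-\frac1{4k}$ at the other grid points, and extend $f_b$ to a $1$-Lipschitz function. On this instance all these prices are indeed rejected, and the regret is at least $\frac{k^d}2\cdot k\cdot\frac1{4k}$.
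\end{proof}

\section{Conclusions and Future Work}

Theorem~\ref{th:main} settles the noiseless Lipschitz model on the cube up to absolute constants, which we have not tried to optimize. Noisy valuations and profit maximization, both raised in \cite{CBC26}, are not addressed here. It would also be interesting to characterize the one-bit rate on an arbitrary metric space. Our bound for $d\ge2$ uses only the number and diameters of the nodes, whereas the bound for $d=1$ also uses the geometry of the line.

\begin{thebibliography}{99}
\small
\bibitem{CCCFL24} N.~Cesa-Bianchi, T.~Cesari, R.~Colomboni, F.~Fusco, S.~Leonardi. Bilateral trade: a regret minimization perspective. \emph{Mathematics of Operations Research} 49, 2024.
\bibitem{CBC26} E.~Coccia, M.~Bernasconi, A.~Celli. Nonparametric contextual online bilateral trade. arXiv:2602.12904, 2026.
\bibitem{CFG26a} R.~Cosson, F.~Fusco, A.~Gupta, S.~Leonardi, R.~Paes Leme, M.~Russo. Contextual online bilateral trade. arXiv:2602.12903, 2026.
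\bibitem{CFG26b} R.~Cosson, F.~Fusco, A.~Gupta, S.~Leonardi, R.~Paes Leme, M.~Russo. Contextual search and bilateral trade with a trace-square-root potential. arXiv:2611.09615, 2026.
\bibitem{GBCCP25} S.~Gaucher, M.~Bernasconi, M.~Castiglioni, A.~Celli, V.~Perchet. Feature-based online bilateral trade. \emph{ICLR}, 2025.
\bibitem{KL95} D.~Kimber, P.~M.~Long. On-line learning of smooth functions of a single variable. \emph{Theoretical Computer Science} 148, 1995.
\bibitem{Long00} P.~M.~Long. Improved bounds about on-line learning of smooth functions of a single variable. \emph{Theoretical Computer Science} 241, 2000.
\bibitem{MPS18} J.~Mao, R.~Paes Leme, J.~Schneider. Contextual pricing for Lipschitz buyers. \emph{NeurIPS}, 2018.
\bibitem{McS34} E.~J.~McShane. Extension of range of functions. \emph{Bulletin of the AMS} 40, 1934.
\bibitem{MS83} R.~B.~Myerson, M.~A.~Satterthwaite. Efficient mechanisms for bilateral trading. \emph{Journal of Economic Theory} 29, 1983.
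\bibitem{ZK13} F.~Zhdanov, Y.~Kalnishkan. An identity for kernel ridge regression. \emph{Theoretical Computer Science} 473, 2013.
\end{thebibliography}

\appendix

\section{Omitted proofs from Section~\ref{sec:known} (Known Lipschitz Constant)}\label{app:known}

\begin{proof}[Proof of Lemma~\ref{lem:size}]
Since $|\V|\le T$, the nodes with $h_I<T^{-1/d}$ contribute at most $T^{(d-1)/d}$. The other nodes lie at levels $\ell$ with $2^\ell\le T^{1/d}$, and level $\ell$ contributes at most $2^{(d-1)\ell}$.

For $d\ge2$, this geometric series sums to at most $2T^{(d-1)/d}$. For $d=1$, the relevant levels satisfy $\log_2\max\{1,\lambda\}<\ell\le\log_2T$. There are at most $1+\Lambda$ of them, so the total is at most $2+\Lambda\le3\Lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Let $J$ be a marked node. Since $a_J$ was accepted at $y_J\in J$, we have $f_s\le a_J+w_J$ and $f_b\ge a_J-w_J$ on $J$.

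If $a_J+2w_J$ is accepted at some context in $J$, then $f_b\ge a_J+w_J$ on $J$. So $a_J+w_J$ is accepted throughout $J$. If instead $a_J+2w_J$ is rejected, then the buyer refused it, and $f_b\le a_J+3w_J$ on $J$.

Symmetrically, acceptance of $a_J-2w_J$ makes $a_J-w_J$ accepted throughout $J$, and its rejection gives $f_s\ge a_J-3w_J$ on $J$.

Finally, the parent $J$ of any $I\in\V$ is split, so $M_I\le M_J\le6w_J=12w_I$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pack}]
Let $E_I=\{x\in I:g(x)\ge M_I/2\}$. As $g$ is $2\lambda$-Lipschitz, $E_I$ contains every point of $I$ within distance $M_I/(4\lambda)$ of a maximizer of $g$ on the closure of $I$. Since $h_I\ge M_I/(12\lambda)$, its measure satisfies
\begin{equation}\label{eq:EI}
|E_I|\ge\min\Big\{h_I,\frac{M_I}{4\lambda}\Big\}\ge\frac{M_I}{12\lambda}.
\end{equation}

Fix $x$ with $g(x)>0$. As $I$ ranges over the nodes of $\mathcal C$ containing $x$, the numbers $g(x)/h_I$ are distinct terms of a geometric progression with ratio $2$. Each is at most $12\lambda$, so their sum is at most $24\lambda$. By \eqref{eq:EI},
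\[
\sum_{I\in\mathcal C}\frac{M_I^2}{h_I}
\le12\lambda\sum_{I\in\mathcal C}\int_{E_I}\frac{M_I}{h_I}\,dx
\le24\lambda\int_0^1\sum_{I\in\mathcal C:\,x\in I}\frac{g(x)}{h_I}\,dx\le576\lambda^2 .
\]

For the second bound, $x\in E_I$ and $M_I>\theta w_I$ imply $\theta\lambda/2<g(x)/h_I\le12\lambda$. For a given $x$ this holds for at most $1+\log_2(24/\theta)$ nodes. So the measures $|E_I|$ of the nodes in the sum add up to at most $\log_2(48/\theta)$, and \eqref{eq:EI} concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:iw}]
Condition on the past and on $x_t$, and suppose that round $t$ is served in state \emph{guess}. The density $q_t$ is positive on $[s_t,b_t]$. This is clear at a root and for Cauchy densities, and it follows from Lemma~\ref{lem:reduce} in the remaining case. Hence
\[
\E\Big[\frac{\I(s_t\le p_t\le b_t)}{q_t(p_t)}\Bigm|\text{past},x_t\Big]=\int\I(s_t\le p\le b_t)\,dp=g_t .
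\]
A node has at most one accepted guess, namely the one that marks it. Summing over $t$, the expected gain at stake in guessing rounds is at most $n_0+\E\sum_{I\in\A}1/q_I(a_I)$.

Each node has at most two other risky rounds. The gain in each is at most $1$ at a root, and at most $M_I$ at a node $I\in\V$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ridge}]
Fix a split root $I_0$, and let $I_0,\dots,I_N$ be all the marked nodes of its tree, in order of marking. The quadratic part of \eqref{eq:Q},
\[
\|\psi\|_n^2=\int_{I_0}(\psi')^2+\sum_{i=0}^n\frac{\psi(y_{I_i})^2}{h_{I_i}},
\]
defines an equivalent Hilbert norm on $H^1(I_0)$. So $Q_n$ has a unique minimizer $\phi_n$, and $Q_n(\phi_n+\psi)=Q_n(\phi_n)+\|\psi\|_n^2$ for all $\psi$.

Let $I=I_{n+1}$, so that $e_I=a_I-\phi_n(y_I)$. Its parent $J$ is one of $I_0,\dots,I_n$, and $y_I,y_J\in J$. By the Cauchy--Schwarz inequality, every $\psi$ satisfies
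\[
\psi(y_I)^2\le2\psi(y_J)^2+2h_J\int_J(\psi')^2\le2h_J\|\psi\|_n^2=4h_I\|\psi\|_n^2 .
\]
Apply this to $\psi=\phi_{n+1}-\phi_n$ and write $u=\psi(y_I)$. Then
\[
Q_{n+1}(\phi_{n+1})-Q_n(\phi_n)=\|\psi\|_n^2+\frac{(u-e_I)^2}{h_I}\ge\frac{u^2/4+(u-e_I)^2}{h_I}\ge\frac{e_I^2}{5h_I}.
\]

Now sum over $n$, and compare $\phi_N$ with $m=(f_s+f_b)/2$. This function is $\lambda$-Lipschitz. Moreover $|m(y_I)-a_I|\le M_I/2$ for every marked $I$, because $a_I$ was accepted at $y_I$. Therefore
\[
\frac15\sum_{i=1}^N\frac{e_{I_i}^2}{h_{I_i}}\le Q_N(\phi_N)\le Q_N(m)\le\lambda^2h_{I_0}+\frac14\sum_{i=0}^N\frac{M_{I_i}^2}{h_{I_i}} .
\]
Every node of $\A$ lies below a split root. By Lemma~\ref{lem:reduce}, we may apply Lemma~\ref{lem:pack} to the set consisting of $\A$ and the split roots. Summing over these roots gives $\sum_{I\in\A}e_I^2/h_I\le5(\lambda^2+144\lambda^2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
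We show by induction on the level that every split node $J$ passes on an interval containing $f_s(J)$ and has $M_J\le6w_J$. For roots, this and the claim about safe prices are Lemma~\ref{lem:reduce}.

A child $I$ starts with an interval $[\alpha,\beta]\supseteq f_s(I)$ of length $8w_I$. Each bisection preserves the inclusion, because $f_s$ varies by at most $w_I$ on $I$. The length becomes $5w_I$ and then $3.5w_I$. So $\beta-4w_I\le f_s\le\beta$ on $I$, and the seller agrees to the price $\beta+w_I$.

If the buyer also agrees, then $f_b\ge\beta$ on $I$, and $\beta$ is accepted throughout $I$. Otherwise $f_b\le\beta+2w_I$ on $I$, and $M_I\le6w_I$. This completes the induction. The bound for $I\in\V$ follows from the bound for its parent.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:full}]
Call round $t$ \emph{bad} if $g_t>0$ and $p_t$ is rejected. The price $(s_\tau+b_\tau)/2$ is accepted at $x_t$ whenever $2L|x_t-x_\tau|\le g_\tau$. By the choice of the minimizer, if $t$ is bad then every $\tau<t$ with $g_\tau>0$ has $g_\tau<2L|x_t-x_\tau|$. In that case we also have $g_t\le g_\tau+2L|x_t-x_\tau|<4L|x_t-x_\tau|$.

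Thus any two bad rounds $t\ne\tau$ satisfy $\max\{g_t,g_\tau\}<4L|x_t-x_\tau|$. Sort the bad rounds by context. Each gain except the last is at most $4L$ times the distance to the next context, and the last is at most $1$. The total is at most $1+4L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:known}]
Safe prices are accepted by Lemmas~\ref{lem:reduce} and~\ref{lem:two}, so the regret is at most $\E[G]$. We bound $\E[G]$ in each case.

\emph{Case $d\ge2$.} Here $n_0=1$, $M_I\le12w_I$ and $1/q_I(a_I)=12w_I$. Lemmas~\ref{lem:iw} and~\ref{lem:size} give
\[
\E[G]\le3+36\lambda\,\E\sum_{I\in\V}h_I\le3+108\lambda T^{(d-1)/d}.
\]

\emph{Case $d=1$, one bit.} By the Cauchy--Schwarz inequality and Lemmas~\ref{lem:size}, \ref{lem:reduce} and~\ref{lem:pack},
\[
\sum_{I\in\V}M_I\le\Big(\sum_{I\in\V}\frac{M_I^2}{h_I}\Big)^{1/2}\Big(\sum_{I\in\V}h_I\Big)^{1/2}\le24\lambda\sqrt{3\Lambda}.
\]
By \eqref{eq:cauchy} and Lemmas~\ref{lem:size} and~\ref{lem:ridge},
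\[
\sum_{I\in\A}\frac1{q_I(a_I)}=\frac{\pi\lambda}{\sqrt\Lambda}\sum_{I\in\A}h_I+\frac{\pi\sqrt\Lambda}{\lambda}\sum_{I\in\A}\frac{e_I^2}{h_I}\le728\pi\lambda\sqrt\Lambda .
\]
Lemma~\ref{lem:iw} now gives $\E[G]\le3+6\lambda+(48\sqrt3+728\pi)\lambda\sqrt\Lambda\le C_0\Phi(\lambda)$.

\emph{Case $d=1$, two bits.} The roots contribute at most $3n_0$ in expectation, as in the proof of Lemma~\ref{lem:iw}. Each $I\in\V$ contributes at most $3M_I$. Let $\theta=1/\Lambda$. By Lemma~\ref{lem:size}, the values $M_I$ with $M_I\le\theta w_I$ sum to at most $3\lambda$. By Lemmas~\ref{lem:two} and~\ref{lem:pack}, the others sum to at most $12\lambda\log_2(48\Lambda)\le84\lambda\log_2(1+\Lambda)$. Hence
\[
\E[G]\le3+6\lambda+261\lambda\log_2(1+\Lambda)\le C_0\Phi(\lambda).\qedhere
\]
\end{proof}

\section{Omitted proof from Section~\ref{sec:unknown} (Unknown Lipschitz Constant)}\label{app:unknown}

\begin{proof}[Proof of Theorem~\ref{th:unknown}]
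Condition on any history at which epoch $k$ begins. Within this epoch, let
\begin{itemize}
\item $U$ be the sum of $g_t$ over the rounds whose node is not safe;
\item $G$ be the part of that sum coming from rounds played by the copy;
\item $N$ be the number of accepted audits.
\end{itemize}
Whether round $t$ counts towards $U$ is determined before its coin is tossed. If it does, the copy plays it with probability $1/2$, and it is an accepted audit with probability $g_t/2$. Summing over $t$ gives
\begin{equation}\label{eq:audit}
\E[N]=\tfrac12\E[U]=\E[G].
\end{equation}
At most one safe price is rejected during the epoch, and $N\le4C_02^k$ by the stopping rule. So, for any value of $L$, the expected regret of the epoch is at most
\[
1+\E[U]=1+2\E[N]\le9C_02^k .
\]

Let $k^*$ be the least $k\ge1$ with $\Phi(L)\le2^k$. Then $2^{k^*}\le2\Phi(L)$, and $\lambda_k\ge L$ for all $k\ge k^*$. Fix such a $k$. The copy faces at most $T$ contexts, each chosen before its random draw for that round, so Theorem~\ref{th:known} applies. No safe price is rejected, and \eqref{eq:audit} gives $\E[N]\le C_0\Phi(\lambda_k)\le C_02^k$. By Markov's inequality, epoch $k+1$ begins with conditional probability at most $1/4$.

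Epoch $k^*+j$ is therefore reached with probability at most $4^{-j}$, and
\[
R_T\le9C_0\Big(\sum_{k=1}^{k^*}2^k+\sum_{j\ge1}4^{-j}2^{k^*+j}\Big)\le27C_0\,2^{k^*}\le54C_0\,\Phi(L).\qedhere
\]
\end{proof}

\end{document}
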